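\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\newcommand{\la}[1]{\langle #1\rangle}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{rem}[THM]{Remark}

\title{\textbf{Bias of kinetic Langevin splittings with a discontinuous force: bounded variation is enough for order two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric splittings of the kinetic Langevin equation (BAOAB, OBABO, BUB and their cyclic permutations), run with a possibly discontinuous force, without smoothing or Metropolis correction. We prove that the total variation bias of the sampled positions is at most a constant times the time step $h$ times an $L^1$ modulus of continuity of the force at scale $h$. The order is therefore two for forces of bounded variation, which covers nonsmooth convex penalties, and one for bounded measurable perturbations of Lipschitz forces. Both orders are sharp. In between, and under a condition at infinity, the bias is $O(h^{1+s})$ if and only if the target density belongs to the Besov space $B^{1+s}_{1,\infty}$.
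\end{abstract}

\section{Introduction}

Given a friction $\gamma>0$ and a potential $U:\R^d\to\R$ such that $\rho=e^{-U}$ is a probability density, we study the sampling of $\mu(dx)=\rho(x)dx$ by time discretizations of the kinetic Langevin equation
\begin{equation}\label{SDE}
dX_t=V_tdt,\qquad dV_t=F(X_t)dt-\gamma V_tdt+\sqrt{2\gamma}\,dW_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and the force $F=-\nabla U$ need not be continuous. Up to a Lipschitz confining part, the force will be bounded and:
\begin{itemize}
\item[-] locally of bounded variation, as for $\ell^1$ or total variation penalties, hinge or quantile losses, and more generally convex Lipschitz terms in the potential,
\item[-] or locally in a Besov space $B^s_{1,\infty}$ with $s\in(0,1)$,
\item[-] or merely measurable.
\end{itemize}

The usual schemes compose the free flight $\mathsf A_t:x\mapsto x+tv$, the kick $\mathsf B_t:v\mapsto v+tF(x)$ and the Ornstein--Uhlenbeck flow $\mathsf O_t$ of the velocity. With time step $h$, BAOAB \cite{LM13} is $\mathsf B_{h/2}\mathsf A_{h/2}\mathsf O_h\mathsf A_{h/2}\mathsf B_{h/2}$ and OBABO \cite{BP07} is $\mathsf O_{h/2}\mathsf B_{h/2}\mathsf A_h\mathsf B_{h/2}\mathsf O_{h/2}$. The schemes BUB and UBU alternate kicks with the exact force-free flow. Each of them needs one evaluation of $F$ per step. The known orders of accuracy decrease with the regularity of the force.
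\begin{trivlist}
\item[-] For smooth potentials, the bias of the invariant measure has order two \cite{BO10,LMS16}.
\item[-] The Wasserstein bounds of \cite{Mon21,SZ21,SW24} have order two when the Hessian of $U$ is Lipschitz and order one when only $F$ is Lipschitz.
\item[-] For bounded measurable or suitably integrable drifts, Hao, L\^e and Ling \cite{HLL26} obtain the weak order $1/2$ for an Euler type scheme. Their result holds in finite time, for the joint law and for drifts that may depend on $(t,x,v)$. We refer to \cite{BJ22,JM26} for first order equations.
\end{trivlist}
There is a local reason to expect such a loss. When a leapfrog step crosses a discontinuity of $F$, its error is of size $h$ instead of $h^3$, see \cite{DHN24}. Unadjusted samplers for nonsmooth targets have mostly been analyzed in the overdamped regime \cite{DMM19,Leh23,JLMS25} or with the help of a smoothed potential, see e.g. \cite{FNZ26} and the nearly linear accuracy bounds of \cite{XZ26}. To our knowledge, it was not known whether the above splittings remain of order two for a potential as simple as $x^2/2+|x|$.

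Our analysis starts from the defect created by one step of the scheme applied to the Gibbs measure, as in \cite{BO10}, and tests it against the solution of a Poisson equation, as in \cite{MST10,LMS16}. This defect is essentially the error of the trapezoidal rule for $\nabla\rho$ along one flight. Its mass is $O(h\omega(h))$, where $\omega$ is an $L^1$ modulus of continuity of $F$, and adding up $1/h$ such masses would only give $\omega(h)$. However, the defect oscillates in $x$ at scale $h$, so that after $n$ flights it oscillates in $v$ at scale $1/n$. Its contributions are thus summable in $n$ against functions which are smooth in $v$, however rough they are in $x$. This is the mechanism behind velocity averaging lemmas \cite{GLPS88}. The Poisson solution just fails to be smooth enough, and a logarithmic divergence appears. We remove it by showing that the defects of different steps are almost orthogonal in $L^2$, and by pairing them with the rough part of $F$. Using the regularity of the drift on both sides of a duality pairing is also how weak orders are improved in \cite{JM26}.

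The outcome is the following.
\begin{itemize}
\item The total variation bias of the positions is $O(h\omega(h))$ for all these schemes (Theorem \ref{THM_UP}). The orders in the three cases above are $2$, $1+s$ and $1$, with no logarithmic factor and no convexity assumption.
\item Conversely, for a force with bounded variation near infinity, a bias $O(h^{1+s})$ implies $\rho\in B^{1+s}_{1,\infty}$ (Theorem \ref{THM_CONV}). For $x^2/2+|x|$, the bias is exactly of order $h^2$.
\end{itemize}
We work with a fixed potential and do not track the dependence of the constants on the dimension.

\subsection*{About the force-free chain}

Let $\xi$ solve $d\xi_t=-\gamma\xi_tdt+\sqrt{2\gamma}dW_t$. We write $\E_v$ when $\xi_0=v$, and $\E$ when $\xi_0$ is a standard Gaussian vector independent of $W$. Fix a probability measure $\vartheta$ on $[0,1]$ which is invariant under $s\mapsto1-s$. For $n\ge0$, set $t_n=nh$, $\tau_n=t_n\wedge1$ and
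\begin{equation}\label{DEF_S}
Y_n=h\sum_{i=0}^{n-1}\int_{[0,1]}\xi_{t_i+sh}\,\vartheta(ds),\qquad Sf(x,v)=\E_v[f(x+Y_1,\xi_h)],\qquad Q=e^{-h}S .
\end{equation}
Then $S^nf(x,v)=\E_v[f(x+Y_n,\xi_{t_n})]$. Given $\xi_0=v$, the vector $Y_n$ is Gaussian with a covariance that we denote by $\sigma_n^2I_d$ and with mean $\alpha_nv$, where, by the symmetry of $\vartheta$,
\begin{equation}\label{ALPHA}
\alpha_n=\alpha_1\sum_{i=0}^{n-1}e^{-\gamma t_i}\le t_n,\qquad \alpha_1=h\int e^{-\gamma sh}\vartheta(ds)=he^{-\gamma h/2}(1+O(h^2)).
\end{equation}
A prime on an operator ($S'$, $Q'$, \dots) refers to the particular choice $\vartheta=\delta_{1/2}$.

We always assume $h\le h_0$, where $h_0\le1$ is decreased finitely many times. We write $z=(x,v)$ and $\la z=(1+|z|^2)^{1/2}$. For numbers $A,B$ and a Borel function $f$,
\[
A\lesssim B\iff A\le CB,\qquad\qquad f\prec B\iff |f(z)|\le CB\la z^{M}\mbox{ for all }z .
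\]
Here $C$ and $M$ may depend on the fixed data, on the orders of the derivatives involved and on the constants in the hypotheses of the current statement. They never depend on $h$ or on time indices. We write $A\asymp B$ when $A\lesssim B\lesssim A$. A function $f$, possibly depending on $h$, is called \emph{regular} if it is smooth in $v$ and $\nabla_v^lf\prec h^{-l/2}$ for every $l\ge0$. No continuity in $x$ is required.

\begin{PROP}[Estimates for the force-free chain]\label{PROP_FREE}
For $n\ge1$, $\alpha_n\asymp\tau_n$ and $\sigma_n^2\asymp\tau_n^2t_n$. If $f$ is regular, so is $Qf$. If $f\prec1$, then $Q^nf\prec e^{-t_n/2}$ for $n\ge0$, and there exists $n_0\ge1$, not depending on $h$, such that for $k,l\ge0$,
\begin{align}
\nabla_x^k\nabla_v^lQ^nf&\prec\tau_n^{-(3k+l)/2}e^{-t_n/2},&&n\ge n_0,\label{F1}\\
\nabla_v^lQ^n(\nabla_vf)&\prec\tau_n^{-(l+1)/2}e^{-t_n/2},&&n\ge n_0,\label{F2}\\
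\nabla_v^l(Q^n-Q'^n)f&\prec h\tau_n^{-1-l/2}e^{-t_n/2},&&n\ge n_0,\label{F3}\\
\nabla_v^lQ'^nf&\prec\tau_n^{-l/2}e^{-t_n/2},&&n\ge1.\label{F4}
\end{align}
In \eqref{F2}, $f$ is $C^1$ in $v$ and $\nabla_vf$ has polynomial growth, but no bound on $\nabla_vf$ enters the constants.
\end{PROP}

The proof is given in Section \ref{SEC_FREE}. The first steps have to be set apart because the noise of a single step may be degenerate.

\section{Force with a given $L^1$ modulus of continuity}

\subsection{Assumptions and splitting schemes}

We assume that $U$ is locally Lipschitz and that $F$ is a Borel function, equal to $-\nabla U$ almost everywhere, such that for some $L,m>0$,
\begin{equation}\label{A}
\forall x,y\in\R^d,\qquad|F(x)-F(y)|\le L(1+|x-y|),\qquad x\cdot F(x)\le L-m|x|^2.\tag{$\mathbf A$}
\end{equation}
In particular $|F(x)|\lesssim\la x$ and $\rho$ has Gaussian decay. Fix any $\kappa>d$ and set
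\begin{equation}\label{OMEGA}
\omega(h)=h+\sup_{|y|\le h}\int_{\R^d}|F(x+y)-F(x)|\la x^{-\kappa}dx,\qquad \eps=h\,\omega(h).
\end{equation}
Then $h^2\le\eps\lesssim h$, and $\omega(\ell)\lesssim(\ell/h)\omega(h)$ for $h\le\ell\le1$ by the triangle inequality. Moreover $\omega(h)\lesssim h$ as soon as the distributional derivative $\nabla F$ is a measure such that
\begin{equation}\label{BV}
\int\la x^{-\kappa}|\nabla F|(dx)<\infty.\tag{$\mathbf{BV}$}
\end{equation}
Under \eqref{A}, condition \eqref{BV} holds for every convex or semiconvex $U$. Indeed, let $\zeta\ge0$ be a smooth compactly supported function equal to $1$ on the unit ball. Since the mass of a nonnegative matrix valued measure is controlled by its trace,
\[
|\nabla F|(B(x,1))\lesssim 1+\Big|\int\zeta(y-x)\Delta U(dy)\Big|=1+\Big|\int\nabla\zeta(y-x)\cdot(F(y)-F(x))dy\Big|\lesssim1 .
\]
For $\ell\in(0,1]$, we denote by $F^\ell$ the convolution of $F$ with a standard mollifier supported in the ball of radius $\ell$. By \eqref{A},
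\begin{equation}\label{MOLL}
|F-F^\ell|\lesssim1,\qquad|\nabla F^\ell|\lesssim\ell^{-1},\qquad\int|F-F^\ell|^2\la x^{-\kappa}dx\lesssim\omega(\ell).
\end{equation}

The scheme is the Markov chain $Z^h_n=(X^h_n,V^h_n)$ with transition kernel
\begin{equation}\label{SCHEME}
Pf(x,v)=Sf(x,v+hc_hF(x)),\qquad c_h=1+O(h^2).
\end{equation}
Up to the initialization, $(X^h_n)$ is the sequence of positions at which the force is evaluated in
\begin{itemize}
\item[-] BAOAB and OABAO, when $\vartheta=\frac12(\delta_0+\delta_1)$ and $c_h=1$,
\item[-] BOAOB and AOBOA, when $\vartheta=\delta_{1/2}$ and $c_h=1$,
\item[-] OBABO and ABOBA, when $\vartheta=\delta_{1/2}$ and $c_h=\cosh(\gamma h/2)$,
\item[-] BUB and UBU, when $\vartheta$ is the Lebesgue measure and $c_h=1$.
\end{itemize}
To see this, merge the consecutive half steps. In the third case, note in addition that $\mathsf B_{h/2}\mathsf O_h\mathsf B_{h/2}$ and $\mathsf O_{h/2}\mathsf B_{hc_h}\mathsf O_{h/2}$ have the same transition kernel. For the first scheme of each pair, these positions are the usual output of the algorithm.

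\subsection{Main result and proof}

\begin{THM}[Bias of the splitting schemes]\label{THM_UP}
Assume \eqref{A} and let $q\ge0$. There exist $h_0>0$ and $C,M<\infty$ such that, for $h\le h_0$, the kernel $P$ has an invariant probability measure, and the position marginal $\mu_h$ of any such measure satisfies
\begin{equation}\label{MAIN}
\int_{\R^d}\la x^q\,|\mu_h-\mu|(dx)\le C\,h\,\omega(h).
\end{equation}
In particular this bias is always $O(h)$, and it is $O(h^2)$ under \eqref{BV}. Moreover, for any Borel function $\varphi$ with $|\varphi(x)|\le\la x^q$, any $z\in\R^{2d}$ and $n\ge1/h$,
\begin{equation}\label{MSE}
\E\Big[\Big|\frac1n\sum_{i=0}^{n-1}\varphi(X^h_i)-\mu(\varphi)\Big|^2\,\Big|\,Z^h_0=z\Big]\le C\la z^M\Big(\frac1{nh}+h^2\omega(h)^2\Big).
\end{equation}
\end{THM}

\begin{rem}[About the scope of the result]
The order two holds for instance when $U$ is the sum of a strongly convex function with Lipschitz gradient and of any convex Lipschitz function, whatever Borel selection of the subgradient is used. We neither claim nor use uniqueness of the invariant measure of $P$, and we make no statement on the law of the velocities.
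\end{rem}

The proof relies on three lemmas, which are proved in Section \ref{SEC_TEC}. The first one provides the existence statement and the moments.

\begin{lem}[Moments]\label{LEM_MOM}
There exists a function $\cV\asymp\la z^2$ such that, for each integer $p\ge1$ and $h$ small enough, $P\cV^p\le(1-ch)\cV^p+Ch$ with $c,C>0$ not depending on $h$. The kernel $P$ has an invariant probability measure, and any such measure $\pi$ satisfies $\pi(\cV^p)\lesssim1$.
\end{lem}

In order to expand the Poisson equation around the force-free chain, we introduce
\begin{equation}\label{DEF_D}
Du(x,v)=\frac{e^hu(x,v+hc_hF(x))-u(x,v)}h,\qquad \cG g=h\sum_{n\ge0}Q^ng,\qquad Tg=h\sum_{j\ge1}DQ^jg .
\end{equation}
Since $P=Q+hDQ$ and $\cG g=hg+Q\cG g$, we have the Duhamel type identity
\begin{equation}\label{DUHAMEL}
\cG g-P\cG g=h(g-Tg).
\end{equation}
The operator $D$ commutes with $\nabla_v$, because $F$ only depends on $x$. Furthermore
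\begin{equation}\label{DIV}
Du=e^hc_h\,{\rm div}_v\Big(F(x)\int_0^1u(x,v+\theta hc_hF(x))d\theta\Big)+\frac{e^h-1}hu ,
\end{equation}
so that $Du\prec a$ whenever $u\prec a$ and $\nabla_vu\prec a$.

\begin{lem}[Approximate solution of the Poisson equation]\label{LEM_POISSON}
If $f$ is regular, there exist a regular function $g$, a constant $\bar f$ with $|\bar f|\lesssim1$ and a function $R\prec h^2$ such that $g-Tg=f-\bar f+R$.
\end{lem}

Let $\nu$ be the law of $(X,\xi_0-\frac h2F(X))$, where $X\sim\mu$ is independent of the standard Gaussian vector $\xi_0$. Its position marginal is $\mu$. The key lemma describes how far $\nu$ is from being invariant.

\begin{lem}[The one step defect and its decay]\label{LEM_DEFECT}
There exists a linear form $\Lambda$ such that, for $g\prec1$,
\begin{equation}\label{DEFECT}
\frac1h\nu(P\cG g-\cG g)=\cC(g)+O(\eps),\qquad\mbox{where }\ \cC(g):=\sum_{n\ge0}\Lambda(Q^ng).
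\end{equation}
It satisfies $\Lambda(1)=0$ and, for $n\ge0$ and $f$ with polynomial growth,
\begin{align}
|\Lambda(Q^nf)|&\lesssim\eps\,(1+hn^3)^{-1}&&\mbox{if }f\prec1,\label{L1}\\
|\Lambda(Q^nf)|&\lesssim\eps\,(1+n^2)^{-1}&&\mbox{if $f$ is $C^2$ in $v$ and }\nabla_v^lf\prec1\mbox{ for }l\le2,\label{L2}\\
|\Lambda(Q^nf)|&\lesssim\eps\,h&&\mbox{if $f$ is $C^1$ in $x$ and }\nabla_xf\prec1.\label{L3}
\end{align}
Finally, let $K\ge1$ with $\ell:=K^2h\le1$, and $1\le N\le1/h$. If $|f(z)|\lesssim|F(x)-F^\ell(x)|\la z^M$, then
\begin{equation}\label{L4}
\Big|\sum_{n<N}\Lambda(Q^nf)\Big|\lesssim\eps\,KN^{3/4}.
\end{equation}
\end{lem}

Note that \eqref{L1} implies
\begin{equation}\label{CRUDE}
|\cC(f)|\lesssim\eps h^{-1/3}\qquad\mbox{for }f\prec1 .
\end{equation}

\subsubsection{Decomposition of the error}

Let $\pi$ be an invariant probability measure of $P$, let $f$ be regular and let $g,\bar f,R$ be given by Lemma \ref{LEM_POISSON}. By \eqref{DUHAMEL}, the function $\psi=\cG g$ satisfies
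\begin{equation}\label{POISSON}
\psi-P\psi=h(f-\bar f+R).
\end{equation}
We integrate this equality against $\pi-\nu$ and use $\pi(\psi-P\psi)=0$. Since $g=f-\bar f+R+Tg$ and $\cC(1)=0$, we obtain
\begin{align}
&\pi(f)-\nu(f)=\Delta^1+\Delta^2+\Delta^3+\Delta^4,\quad\mbox{where}\label{DECOMP}\\
&\Delta^1=\cC(f),\qquad\Delta^2=h\sum_{0<t_j\le h^{2/3}}\cC(DQ^jg),\qquad\Delta^3=h\sum_{t_j>h^{2/3}}\cC(DQ^jg),\notag\\
&\Delta^4=\Big[\frac1h\nu(P\psi-\psi)-\cC(g)\Big]+\cC(R)+(\nu-\pi)(R).\notag
\end{align}
The threshold $h^{2/3}$ is the time that the noise needs to move the position by a distance $h$.

\subsubsection{Analysis of the contributions in \eqref{DECOMP}}

We begin with the remainder $\Delta^4$. By \eqref{DEFECT}, \eqref{CRUDE} and Lemma \ref{LEM_MOM}, $|\Delta^4|\lesssim\eps+\eps h^{5/3}+h^2\lesssim\eps$.

For $\Delta^2$, we have $DQ^jg\prec\tau_j^{-1/2}$ for all $j\ge1$. This follows from \eqref{F1} when $j\ge n_0$, and from the regularity of $Q^jg$ when $j<n_0$. Hence, by \eqref{CRUDE},
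\[
|\Delta^2|\lesssim\eps h^{-1/3}\,h\sum_{0<t_j\le h^{2/3}}t_j^{-1/2}\lesssim\eps .
\]

We turn to the main contribution $\Delta^3$. Fix $j$ with $t_j>h^{2/3}$, so that $j\ge n_0$ for $h$ small. Set $\tau=\tau_j$ and $u=e^{t_j/2}Q^jg$. By \eqref{F1}, $\nabla_x^k\nabla_v^lu\prec\tau^{-(3k+l)/2}$. We choose
\[
K=(\tau^{3/2}/h)^{1/2}\wedge\tau^{-1/22},\qquad\ell=K^2h,\qquad N=\lceil K\tau^{-1/2}\rceil .
\]
Then $K\ge1$, $\ell\le\tau^{3/2}\le1$ and $N\le2h^{-4/11}\le1/h$. Let $D^\ell$ be defined like $D$ with $F^\ell$ in place of $F$, and write
\[
\cC(Du)=\sum_{n\ge N}\Lambda(Q^nDu)+\sum_{n<N}\Lambda(Q^nD^\ell u)+\sum_{n<N}\Lambda(Q^n(D-D^\ell)u)=:\Delta^{31}_j+\Delta^{32}_j+\Delta^{33}_j .
\]
Since $\nabla_v^lDu\prec\tau^{-3/2}$ for $l\le2$, \eqref{L2} gives
\[
|\Delta^{31}_j|\lesssim\eps\tau^{-3/2}N^{-1}\le\eps\tau^{-1}K^{-1}.
\]
By the chain rule, $\nabla_xD^\ell u$ is the sum of $D^\ell\nabla_xu$ and of a product of $\nabla F^\ell$ with a shift of $\nabla_vu$. Thus $\nabla_xD^\ell u\prec\tau^{-2}+\ell^{-1}\tau^{-1/2}\le2\ell^{-1}\tau^{-1/2}$, and \eqref{L3} gives
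\[
|\Delta^{32}_j|\lesssim\eps Nh\ell^{-1}\tau^{-1/2}\lesssim\eps\tau^{-1}K^{-1}.
\]
By the mean value theorem, $|(D-D^\ell)u|\lesssim\tau^{-1/2}|F-F^\ell|\la z^M$. Hence \eqref{L4} and $K^{11/4}\le\tau^{-1/8}$ give
\[
|\Delta^{33}_j|\lesssim\eps\tau^{-1/2}KN^{3/4}\lesssim\eps\tau^{-1}K^{7/4}\tau^{1/8}\le\eps\tau^{-1}K^{-1}.
\]
We now sum over $j$ and use the definition of $K$:
\[
|\Delta^3|\lesssim\eps\,h\sum_{t_j>h^{2/3}}e^{-t_j/2}\big(h^{1/2}\tau_j^{-7/4}+\tau_j^{-21/22}\big)\lesssim\eps .
\]
We have thus proved that
\begin{equation}\label{REPR}
\pi(f)-\nu(f)=\cC(f)+O(\eps)\qquad\mbox{for every regular }f .
\end{equation}

Now take $f(x,v)=\varphi(x)$ with $|\varphi|\le\la x^q$. This function is regular, and $|\Delta^1|=|\cC(f)|\lesssim\eps$ by \eqref{L2}. The constants do not depend on $\varphi$, so \eqref{MAIN} follows.

It remains to prove \eqref{MSE}. Since $\bar f=\pi(f)+\pi(R)$, we have $|\bar f-\mu(\varphi)|\lesssim\eps$. By \eqref{POISSON},
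\[
h\sum_{i<n}(\varphi(X^h_i)-\bar f)=\psi(Z^h_0)-\psi(Z^h_n)+\mathcal M_n-h\sum_{i<n}R(Z^h_i),
\]
where $\mathcal M_n=\sum_{i<n}(\psi(Z^h_{i+1})-P\psi(Z^h_i))$ is a martingale. Its second moment is the expectation of $\psi^2(Z^h_n)-\psi^2(Z^h_0)+\sum_{i<n}(\psi^2-(P\psi)^2)(Z^h_i)$. As $\psi\prec1$ and $\psi-P\psi\prec h$, Lemma \ref{LEM_MOM} bounds it by $C(1+nh)\la z^M$. Dividing the above equality by $nh$ gives \eqref{MSE}. \hfill$\Box$

\section{Exact order and Besov regularity of the target}

In this section, $\mu_h$ denotes for each small $h$ the position marginal of an arbitrary invariant probability measure of $P$.

\begin{THM}[Characterization of the order]\label{THM_CONV}
Assume \eqref{A}, and assume that \eqref{BV} holds on the complement of some ball. For $s\in(0,1)$, the following assertions are equivalent:
\[
{\rm(i)}\ \|\mu_h-\mu\|_{TV}=O(h^{1+s}),\qquad{\rm(ii)}\ \rho\in B^{1+s}_{1,\infty}(\R^d),\qquad{\rm(iii)}\ \omega(h)=O(h^s).
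\]
\end{THM}

For $A>0$, let $\chi_A$ be a smooth real radial function supported in $\{A\le|\eta|\le4A\}$ such that $\sum_{j\in\mathbb Z}\chi_A(2^{-j}\eta)=1$ for $\eta\ne0$. Recall that, for $r>0$, an integrable function $\rho$ belongs to $B^r_{1,\infty}$ if and only if $\|\chi_A(-ih\nabla)\rho\|_{L^1}=O(h^r)$ as $h\to0$. For $r\in(1,2)$, this implies $\|\nabla\rho(\cdot+y)-\nabla\rho\|_{L^1}\lesssim|y|^{r-1}$, see \cite[Chapter 2]{BCD11}. The next result says that the scheme does not reproduce the frequencies of $\rho$ of size $A/h$.

\begin{PROP}[Lower bound for the bias]\label{PROP_LOW}
Under \eqref{A}, there exists $A>0$ such that
\begin{equation}\label{LOW}
\|\chi_A(-ih\nabla)\rho\|_{L^1}\lesssim\|\mu_h-\mu\|_{TV}+h^{1/33}\,h\,\omega(h).
\end{equation}
\end{PROP}

\begin{rem}[About the orders one and two]
Let $U$ be the sum of $|x|^2/2$, of a constant and of a compactly supported Lipschitz function whose gradient belongs to no $B^s_{1,\infty}$ with $s>0$. By Theorem \ref{THM_CONV}, the bias is then not $O(h^{1+s})$ for any $s>0$. Now let $d=1$ and $U(x)=x^2/2+|x|+{\rm const}$. Then $\rho''+2\rho(0)\delta_0\in L^1$, so that $\eta^2|\hat\rho(\eta)|$ has a positive limit at infinity. The left-hand side of \eqref{LOW} is therefore at least $ch^2$. Since $\omega(h)\lesssim h$, we get $\|\mu_h-\mu\|_{TV}\asymp h^2$ for all the schemes \eqref{SCHEME}.
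\end{rem}

\noindent{\bf Proof of Theorem \ref{THM_CONV}.}
Theorem \ref{THM_UP} shows that (iii) implies (i). On any ball, $F=\nabla\rho/\rho$ where $1/\rho$ is Lipschitz. With the assumption outside a ball, this shows that (ii) implies (iii). Assume (i), and suppose that $\omega(h)=O(h^{s'})$ for some $s'\ge0$, which is true for $s'=0$. By \eqref{LOW}, $\rho\in B^{1+s''}_{1,\infty}$ with $s''=s\wedge(s'+\frac1{33})$, and therefore $\omega(h)=O(h^{s''})$. We reach (ii) after finitely many iterations. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{PROP_LOW}.}
Under $\E$, the vector $Y_n/h$ has the characteristic function $E_n(\eta)=e^{-s_n^2|\eta|^2/2}$, where $s_n^2=(\alpha_n^2+\sigma_n^2)/h^2$ satisfies $n\lesssim s_n^2\le n^2$. Set
\[
M_h(\eta)=-1+\sum_{n\ge1}e^{-t_n}\Big(e^h-1+(e^h+1)\frac{\alpha_n}{2h}|\eta|^2\Big)E_n(\eta).
\]
Since $\alpha_n\le nh$, we can fix $A$ such that $|M_h(\eta)|\ge1/2$ for $|\eta|\ge A$ and all $h\le h_0$. All the derivatives of $\chi_A/M_h$ are then bounded uniformly in $h$. We take as test function
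\[
\varphi=(\chi_A/M_h)(-ih\nabla)\,{\rm sign}\big(\chi_A(-ih\nabla)\rho\big),
\]
which satisfies $\|\varphi\|_{L^\infty}\lesssim1$. By \eqref{DUHAMEL} with $g=\varphi$ and $\psi=\cG\varphi$,
\begin{equation}\label{LOW1}
\mu_h(\varphi)-\mu(\varphi)=\frac1h\nu(P\psi-\psi)+(\pi-\nu)(T\varphi).
\end{equation}

We have $Q^j\varphi(x,v)=\varphi_j(x+\alpha_jv)$ with $\varphi_j=e^{-t_j}e^{\sigma_j^2\Delta/2}\varphi$. The spectrum of $\varphi$ lies in an annulus of size $1/h$. Bernstein's inequality and the exponential decay of the heat flow on such functions \cite[Lemmas 2.1 and 2.4]{BCD11} give $\|\nabla^k\varphi_j\|_{L^\infty}\lesssim h^{-k}w_j$, where $w_j=e^{-c\sigma_j^2/h^2}$. By Proposition \ref{PROP_FREE}, $\sum_{j\ge1}j^kw_j\lesssim h^{-(k+1)/3}$. Hence $u=h\sum_{j\ge1}Q^j\varphi$ satisfies $\nabla_v^lu\prec h^{(2-l)/3}$ for $l\ge0$. It follows that $\psi\prec h^{2/3}$, that $h^{-1/3}T\varphi=h^{-1/3}Du$ is regular, and that $T\varphi-F\cdot\nabla_vu\prec h^{2/3}$.

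For the first term in \eqref{LOW1}, we use the expansion \eqref{EXPANSION} below with $a=h^{2/3}$. There, $S\psi-\psi=(e^h-1)\psi-he^h\varphi$, and $\varphi$ does not contribute to the second order term since it does not depend on $v$. Thus $\nu(P\psi-\psi)=\cB(\rho,\psi)+O(h^{11/3})$, with $\cB$ given by \eqref{DEF_B}. Moreover, $\E[\varphi(x+Y_n)]=E_n(-ih\nabla)\varphi(x)$ and $\E[\xi_0\varphi(x+Y_n)]=\alpha_n\nabla E_n(-ih\nabla)\varphi(x)$. An integration by parts in $x$ then gives
\[
\cB(\rho,S^n\varphi)=\int\rho\,\Big[E_{n+1}-E_n+\frac{|\eta|^2}{2h}(\alpha_{n+1}E_{n+1}+\alpha_nE_n)\Big](-ih\nabla)\varphi\,dx .
\]
These multipliers, weighted by $e^{-t_n}$, sum to $M_h$. Therefore
\begin{equation}\label{LOW2}
\frac1h\nu(P\psi-\psi)=\|\chi_A(-ih\nabla)\rho\|_{L^1}+O(h^{2/3}\eps).
\end{equation}

For the second term in \eqref{LOW1}, \eqref{REPR} and \eqref{CRUDE} give $(\pi-\nu)(T\varphi)=\cC(F\cdot\nabla_vu)+O(h^{1/3}\eps)$. Choose $K=h^{-1/33}$, $\ell=K^2h$ and $N=\lceil Kh^{-1/3}\rceil$. Since $\nabla_vu\prec h^{1/3}$, \eqref{L1} and \eqref{L4} yield
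\[
\sum_{n\ge N}|\Lambda(Q^n(F\cdot\nabla_vu))|\lesssim\frac\eps{K^2},\qquad\Big|\sum_{n<N}\Lambda(Q^n((F-F^\ell)\cdot\nabla_vu))\Big|\lesssim\eps K^{7/4}h^{1/12}=\frac\eps K .
\]
For the part involving $F^\ell$, we use the representation \eqref{ELEM_N} and the notation of Section \ref{SEC_DECAY}. Let $n<N$. For each coordinate $i$, we apply \eqref{CM} to $G=p\,F_i^\ell(x+\hat Y_n)\varphi_j(x+\hat Y_n+\alpha_j\xi_{t_{n+1}})$ and differentiate in $y_i$ at $y=0$. The shift moves the argument of $F^\ell$ by $(n+\theta)hy$ and that of $\varphi_j$ by $((n+\theta)h+\alpha_j)y$. Hence
\[
\E\big[p\,F^\ell(x+\hat Y_n)\cdot\nabla\varphi_j(x+\hat Y_n+\alpha_j\xi_{t_{n+1}})\big]\prec w_j\,\frac{1+(n+\theta)h/\ell}{(n+\theta)h+\alpha_j}\le w_j\Big(\frac1{\alpha_j}+\frac1\ell\Big).
\]
Since $\nabla_vu=h\sum_{j\ge1}\alpha_j\nabla\varphi_j(x+\alpha_jv)$ and $\alpha_j/\ell\le j/K^2$, we deduce
\[
\sum_{n<N}|\Lambda(Q^n(F^\ell\cdot\nabla_vu))|\lesssim\eps Nh\sum_{j\ge1}w_j\Big(1+\frac j{K^2}\Big)\lesssim\eps\Big(Kh^{1/3}+\frac1K\Big)\lesssim\frac\eps K .
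\]
Thus $|(\pi-\nu)(T\varphi)|\lesssim h^{1/33}\eps$. With \eqref{LOW1} and \eqref{LOW2}, this proves \eqref{LOW}. \hfill$\Box$

\section{Proofs of the technical results}\label{SEC_TEC}

\subsection{Proof of Proposition \ref{PROP_FREE} (force-free chain)}\label{SEC_FREE}

Given $\xi_0=v$,
\[
Y_n=\alpha_nv+\sqrt{2\gamma}\int_0^{t_n}k_n(r)dW_r,\qquad\xi_{t_n}=e^{-\gamma t_n}v+\sqrt{2\gamma}\int_0^{t_n}e^{-\gamma(t_n-r)}dW_r,
\]
where $k_n(r)$ is the quadrature rule in \eqref{DEF_S} applied to $t\mapsto e^{-\gamma(t-r)}\mathbf 1_{t\ge r}$. This function has total variation at most $2$, so that $|k_n(r)-\gamma^{-1}(1-e^{-\gamma(t_n-r)})|\le2h$.

Let $\Sigma_n$ be the covariance matrix of $(\tau_n^{-1}t_n^{-1/2}Y_n,\tau_n^{-1/2}\xi_{t_n})$. Then $\Sigma_n=\Sigma(t_n)+O(h/\tau_n)$, where $\Sigma(t)$ is the corresponding matrix for the exact integral of $\xi$. The matrix $\Sigma(t)$ is continuous and positive definite on $(0,\infty)$. On each coordinate, it tends to $2\gamma\left(\begin{smallmatrix}1/3&1/2\\1/2&1\end{smallmatrix}\right)$ as $t\to0$ and to ${\rm diag}(2/\gamma,1)$ as $t\to\infty$. Hence the eigenvalues of $\Sigma_n$ are bounded from above and from below for $n\ge n_0$ and $h\le h_0$, uniformly in $\vartheta$. This gives $\sigma_n^2\asymp\tau_n^2t_n$ for $n\ge n_0$. For $1\le n<n_0$, we use $k_n\le nh$ and the bound $k_n(r)\ge he^{-\gamma h}\vartheta([\frac12,1])\gtrsim h$ for $r\le h/2$. The estimate on $\alpha_n$ is clear from \eqref{ALPHA}.

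For $n\ge n_0$, $S^nf$ is the integral of $f$ against a nondegenerate Gaussian density centered at $(x+\alpha_nv,e^{-\gamma t_n}v)$. A derivative of this density in $x$ costs $\tau_n^{-1}t_n^{-1/2}\le\tau_n^{-3/2}$. A derivative in the initial or in the final velocity costs $C\tau_n^{-1/2}$. The moments of $(Y_n,\xi_{t_n})$ grow polynomially in $t_n$, and this growth is absorbed by $e^{-t_n/2}$. This proves the bound on $Q^nf$, \eqref{F1} and, after an integration by parts, \eqref{F2}.

For \eqref{F3}, we interpolate linearly between $\delta_{1/2}$ and $\vartheta$. Along the interpolation, the derivative of $\Sigma_n$ is $O(h/\tau_n)$, and that of $\alpha_n$ is $O(h^2\tau_n)$ by \eqref{ALPHA}. Differentiating the density therefore costs an additional factor $Ch\tau_n^{-1}\la v$. The bound \eqref{F4} for $n<n_0$ holds because $S'$ begins with the step $\mathsf O_{h/2}$ at fixed position.

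Finally, given $\xi_0=v$, write $\xi_h=e^{-\gamma h}v+\beta(Y_1-\alpha_1v)+G$, where $G$ is centered Gaussian and independent of $Y_1$, and $|\beta|\lesssim h^{1/2}/\sigma_1\lesssim1/h$. Denoting by $\phi$ the density of $\mathcal N(0,\sigma_1^2I_d)$,
\[
Sf(x,v)=\int\E\big[f(x+y,(e^{-\gamma h}-\beta\alpha_1)v+\beta y+G)\big]\phi(y-\alpha_1v)dy .
\]
A derivative in $v$ falls either on the velocity argument of $f$, with a bounded factor, or on $\phi$, at the cost $\alpha_1/\sigma_1\lesssim h^{-1/2}$. Hence $Qf$ is regular when $f$ is. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_MOM} (moments)}

Let $\tilde U$ be the mollification of $U$ at scale $1$, so that $\nabla\tilde U=-F^1$. By \eqref{A} and \eqref{MOLL}, $\tilde U$ has a bounded Hessian and grows quadratically. Set $\cV=\tilde U(x)+\frac12|v|^2+\delta\,x\cdot v+C_0$. For $\delta>0$ small and $C_0$ large, $\cV\ge1$, $\cV\asymp\la z^2$ and
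\[
\nabla\cV\cdot(v,F-\gamma v)=(F-F^1)\cdot v-(\gamma-\delta)|v|^2+\delta\,x\cdot F-\delta\gamma\,x\cdot v\le C-c\cV .
\]
The increment of the chain started at $z$ is Gaussian, with mean $h(v,F-\gamma v)+O(h^2\la z)$ and covariance $O(h)$. Since $|\nabla^2\cV^p|\lesssim\la z^{2p-2}$, Taylor's formula gives $P\cV^p-\cV^p\le-pch\cV^p+Ch\cV^{p-1}+Ch^2\cV^p$. The drift inequality follows for $h$ small. It implies the moment bound for invariant probability measures \cite[Theorem 14.3.7]{MT09}.

The drift inequality also shows that the measures $\pi_n=\frac1n\sum_{i=1}^nP^i(z,\cdot)$ are tight. Let $\pi$ be a limit point. The position marginals of the $\pi_n$, hence that of $\pi$, have densities bounded by $\|\phi\|_{L^\infty}$. If $f$ is bounded and Lipschitz, then $Pf$ differs by at most $C|F-F^\ell|$ from the bounded continuous function $Sf(x,v+hc_hF^\ell(x))$. The functions $|F-F^\ell|$ are uniformly bounded and tend to $0$ in $L^1_{\rm loc}$ as $\ell\to0$. Therefore $\pi_n(Pf)\to\pi(Pf)$ along the subsequence, and $\pi$ is invariant. \hfill$\Box$

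\subsection{Proof of Lemma \ref{LEM_POISSON} (Poisson equation)}

We first solve the equation exactly for $\vartheta=\delta_{1/2}$ and then treat a general $\vartheta$ by perturbation.

\medskip\noindent\emph{Step 1: ergodicity of $P'$, uniformly in $h$.} We compare $P'$ with the force-free chain, as is done for Lipschitz drifts in \cite{DEMS21}. We use Harris' theorem in the following form, see \cite{HM11} and \cite[Section 18.4]{DMPS18}. Let $\Pi$ be a Markov kernel such that $\Pi\mathcal W\le a\mathcal W+C$ with $a<1$ and $\mathcal W\ge1$. Suppose that for each sublevel set of $\mathcal W$ there is $\delta>0$ such that $\Pi(z,E)-\Pi(\tilde z,E)\le1-\delta$ for all $z,\tilde z$ in this set and all Borel sets $E$. Then $\Pi$ has a unique invariant probability measure $\pi'$, and $|\Pi^kf-\pi'(f)|\le C'e^{-c'k}\mathcal W$ whenever $|f|\le\mathcal W$. The constants $C',c'>0$ only depend on $a$, $C$ and the numbers $\delta$.

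Take $\Pi=P'^J$ with $J=\lceil1/h\rceil$, and $\mathcal W=\cV^p$. The drift condition follows from Lemma \ref{LEM_MOM}. The kick shifts the mean of $\xi_{h/2}$, whose variance is of order $h$, by $O(h\la x)$. The remainder of the step is the same for $S'$ and $P'$. The relative entropy of $S'(z,\cdot)$ with respect to $P'(z,\cdot)$ is thus $O(h\la x^2)$. By the chain rule, the relative entropy of $S'^J(z,\cdot)$ with respect to $\Pi(z,\cdot)$ is $O(\la z^2)$, and consequently
\begin{equation}\label{ENT}
S'^J(z,E)\ln\frac1{\Pi(z,E)}\le C\la z^2+\ln2 .
\end{equation}
For $z$ in a sublevel set, the Gaussian density of $S'^J(z,\cdot)$ is bounded from below on the unit ball, uniformly in $h$. One of the sets $E$ and $E^c$ contains half of the volume of this ball. By \eqref{ENT}, this set has $\Pi(z,\cdot)$-measure at least some $\delta>0$ for all such $z$. This is the required condition.

Let $f$ be regular, choose $p$ such that $|f|\lesssim\cV^p$, and set $\bar f=\pi'(f)$. Since $P'^i\cV^p\lesssim\cV^p$ for all $i$, we get $P'^nf-\bar f\prec e^{-ct_n}$. Thus $\psi=h\sum_{n\ge0}(P'^nf-\bar f)\prec1$ solves $\psi-P'\psi=h(f-\bar f)$.

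\medskip\noindent\emph{Step 2: regularity.} Set $u=Q'\psi$ and $g=f-\bar f+Du$. Then $\psi=Q'\psi+hg$. Hence $u=h\sum_{i\ge1}u_i$ with $u_i=Q'^ig$, and $g-T'g=f-\bar f$.

By \eqref{F4}, $u\prec1$ and $\nabla_vu\prec h^{-1/2}$, so that $g\prec h^{-1/2}$. We deduce
\[
\nabla_v^lu_i\prec\tau_i^{-(l+1)/2}e^{-t_i/2},\qquad i\ge1,
\]
from \eqref{F4} when $i<n_0$, and from \eqref{DIV}, \eqref{F1} and \eqref{F2} when $i\ge n_0$. Next,
\[
\nabla_vu=h\sum_{j\ge1}\nabla_vQ'^j(f-\bar f)+h^2\sum_{i,j\ge1}\nabla_vQ'^jDu_i .
\]
By \eqref{F4}, the first sum is $\prec1$ and $e^{(t_i+t_j)/2}\nabla_vQ'^jDu_i\prec\tau_j^{-1/2}\tau_i^{-1}$. The latter function is also $\prec\tau_j^{-1}\tau_i^{-1/2}$. For $j\ge n_0$ this follows from \eqref{DIV}, \eqref{F1} and \eqref{F2}, and for $j<n_0$ from the previous bound, because then $\tau_j\lesssim\tau_i$. The geometric mean of the two bounds is $(\tau_i\tau_j)^{-3/4}$, so the double sum is $\prec1$. Thus $\nabla_vu\prec1$ and $g\prec1$. Using \eqref{F4} once more,
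\[
\nabla_v^{l+1}u\prec h\sum_{j\ge1}\tau_j^{-(l+1)/2}e^{-t_j/2}\lesssim h^{-l/2},
\]
which shows that $g$ is regular.

\medskip\noindent\emph{Step 3: general $\vartheta$.} If $g$ is regular, so is $h^{-1/2}(T-T')g$. Indeed, $(T-T')g=Dw$ with $w=h\sum_{n\ge1}(Q^n-Q'^n)g$. The functions $(Q^n-Q'^n)g$ with $n<n_0$ are regular, and \eqref{F3} applies to the other ones. This gives $w\prec h^{1/2}$ and $\nabla_v^lw\prec h^{1-l/2}$ for $l\ge1$, as needed.

Set $f_0=f$. For $k=0,\dots,3$, let $(g_k,\bar f_k)$ be the solution of $g_k-T'g_k=f_k-\bar f_k$ given by Steps 1 and 2, and set $f_{k+1}=h^{-1/2}(T-T')g_k$. All these functions are regular. Then $g=\sum_{k=0}^3h^{k/2}g_k$ satisfies $g-Tg=f-\sum_{k=0}^3h^{k/2}\bar f_k-h^2f_4$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_DEFECT} (one step defect)}

\subsubsection{Splitting of the density}

Let us say that a function $r$ on $\R^d$ is \emph{small} if $|r|\lesssim h$ and $\int\la x^M|r|dx\lesssim\eps$ for every $M$. This implies $\int\la x^Mr^2dx\lesssim h\eps$. We say that $r$ is \emph{admissible} if, for each $k\in\{0,1,2\}$, we can write $r=h^k\sum_{|\mathbf a|=k}\partial^{\mathbf a}r_{\mathbf a}$ with small functions $r_{\mathbf a}$.

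For $|y|\le1$, we have $|\nabla\rho(x+y)-\nabla\rho(x)|\lesssim e^{-c|x|^2}(|y|+|F(x+y)-F(x)|)$. Cutting a segment into pieces of length at most $h$, we get for all $y\in\R^d$
\[
\int\la x^M|\nabla\rho(x-hy)-\nabla\rho(x)|dx\lesssim\la y^{M+1}\omega(h).
\]
Hence $h\,\mathfrak m(-ih\nabla)\nabla\rho$ is small whenever $\mathfrak m$ is the Fourier transform of a finite measure with zero total mass and finite moments of all orders.

Let $\chi\in C_c^\infty$ be real, even and equal to $1$ near the origin. Set $\rho^\flat=\chi(-ih\nabla)\rho$ and $\rho^\sharp=\rho-\rho^\flat$. The previous remark applies to $\mathfrak m=\eta^{\mathbf a}\chi(\eta)$ with $|\mathbf a|\ge1$. It also applies to $\mathfrak m=\eta^{\mathbf a}|\eta|^{-2|\mathbf a|}(1-\chi(\eta))$ with $|\mathbf a|\le2$, since smooth symbols of negative order have integrable and rapidly decaying kernels. Writing $1=\sum_{|\mathbf a|=k}\frac{k!}{\mathbf a!}\eta^{2\mathbf a}|\eta|^{-2k}$, we conclude that
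\begin{itemize}
\item[-] $\rho^\sharp$, $h^2\nabla^2\rho^\flat$ and $h^3\nabla^3\rho^\flat$ are small,
\item[-] the components of $h\nabla\rho^\sharp$ and of $h^4\nabla^4\rho^\flat$ are admissible.
\end{itemize}

\subsubsection{Construction of $\Lambda$ and proof of \eqref{DEFECT}}

For $f\prec a$, a Taylor expansion of the Gaussian density gives
\[
\E[f(x,\xi_0+y)]=\E\Big[f(x,\xi_0)\Big(1+y\cdot\xi_0+\frac{(y\cdot\xi_0)^2-|y|^2}2\Big)\Big]+O\big(a|y|^3\la{(x,y)}^M\big).
\]
Let $\psi\prec a$. We apply this to $f=S\psi$ with $y=h(c_h-\frac12)F(x)$, and to $f=\psi$ with $y=-\frac h2F(x)$. Since $\rho F=\nabla\rho$ and $c_h=1+O(h^2)$,
\begin{equation}\label{EXPANSION}
\nu(P\psi-\psi)=\cB(\rho,\psi)+\frac{h^2}8\int\rho\,\E\big[((F\cdot\xi_0)^2-|F|^2)(S\psi-\psi)(x,\xi_0)\big]dx+O(ah^3),
\end{equation}
where
\begin{equation}\label{DEF_B}
\cB(\rho,\psi)=\int\E\Big[\rho(x)(S\psi-\psi)(x,\xi_0)+\frac h2\,\xi_0\cdot\nabla\rho(x)\,(S\psi+\psi)(x,\xi_0)\Big]dx .
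\end{equation}

Now let $\psi=\cG g$ with $g\prec1$. Then $\psi\prec1$ and $S\psi-\psi=(e^h-1)\psi-he^hg\prec h$. Hence $\nu(P\psi-\psi)=\cB(\rho^\sharp,\psi)+\cB(\rho^\flat,\psi)+O(h^3)$. Since $\rho^\sharp$ and $h\nabla\rho^\sharp$ are small and $\xi$ is stationary,
\begin{equation}\label{SHARP}
\cB(\rho^\sharp,\psi)=\int\E\big[h\,\xi_h\cdot\nabla\rho^\sharp(x)\,\psi(x,\xi_h)\big]dx+O(h\eps).
\end{equation}

For the smooth part, write $\bar\xi=Y_1/h$ and $\partial_w=w\cdot\nabla$. We add to $\cB(\rho^\flat,\psi)$ the Euler--Maclaurin correction $\frac{h^2}{12}\int\E[\partial_{\xi_0}^2\rho^\flat(x)(S\psi-\psi)(x,\xi_0)]dx$, which is $O(h\eps)$. After a translation in $x$, the sum equals $\int\E[\Phi(x)\psi(x,\xi_h)]dx$, where
\[
\Phi(x)=\Big(1+\frac h2\partial_{\xi_0}+\frac{h^2}{12}\partial^2_{\xi_0}\Big)\rho^\flat(x-h\bar\xi)-\Big(1-\frac h2\partial_{\xi_h}+\frac{h^2}{12}\partial^2_{\xi_h}\Big)\rho^\flat(x).
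\]
By Taylor's formula,
\[
\Phi(x)=\sum_{k=1}^3h^k\mathcal D_k\rho^\flat(x)+\sum_{|\mathbf a|=4}\int_0^1p_{\mathbf a,\theta}\,h^4\partial^{\mathbf a}\rho^\flat(x-\theta Y_1)d\theta .
\]
Here the $p_{\mathbf a,\theta}$ are polynomials of degree $4$ in $(\xi_0,\bar\xi)$ with bounded coefficients, and
\[
\mathcal D_1=\frac{\partial_{\xi_0}+\partial_{\xi_h}}2-\partial_{\bar\xi},\quad
\mathcal D_2=\frac{\partial_{\bar\xi}^2-\partial_{\xi_0}\partial_{\bar\xi}}2+\frac{\partial_{\xi_0}^2-\partial_{\xi_h}^2}{12},\quad
\mathcal D_3=-\frac{\partial_{\bar\xi}^3}6+\frac{\partial_{\xi_0}\partial_{\bar\xi}^2}4-\frac{\partial_{\xi_0}^2\partial_{\bar\xi}}{12}.
\]
By the reversibility of $\xi$ and the symmetry of $\vartheta$, the conditional law of $(\xi_0,\bar\xi)$ given $\xi_h=v$ is Gaussian with mean $(e^{-\gamma h}v,\alpha_1v/h)$ and covariance $O(h)$. By \eqref{ALPHA}, the coefficients of $\mathcal D_1$ have conditional expectation $O(h^2|v|)$. Those of $\mathcal D_2$ and $\mathcal D_3$ are polynomials which vanish when $\xi_0=\bar\xi=\xi_h$, so their conditional expectation is $O(h\la v^3)$. As $\int\la x^M|\nabla\rho^\flat|dx\lesssim1$ and $h^2\nabla^2\rho^\flat$, $h^3\nabla^3\rho^\flat$ are small, these three terms contribute $O(h^3+h\eps)=O(h\eps)$.

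With \eqref{SHARP}, we obtain $\nu(P\psi-\psi)=\Lambda(\psi)+O(h\eps)$, where
\[
\Lambda(f)=\int h\nabla\rho^\sharp(x)\cdot\E[\xi_hf(x,\xi_h)]dx+\sum_{|\mathbf a|=4}\int_0^1\!\!\int h^4\partial^{\mathbf a}\rho^\flat(x)\,\E[p_{\mathbf a,\theta}f(x+\theta Y_1,\xi_h)]dx\,d\theta .
\]
Since $\Lambda(\cG g)=h\,\cC(g)$, this is \eqref{DEFECT}. Clearly $\Lambda(1)=0$.

\subsubsection{Proof of \eqref{L1}, \eqref{L2} and \eqref{L3}}\label{SEC_DECAY}

By the above formula, it is enough to treat, uniformly in $\theta\in[0,1]$, the case
\[
\Lambda(f)=\int r(x)\,\E[p\,f(x+\theta Y_1,\xi_h)]dx,
\]
where $r$ is admissible and $p=p(\xi_0,\xi_h,\bar\xi)$ is a polynomial with bounded degree and coefficients. Set $\hat Y_n=Y_{n+1}-(1-\theta)Y_1$. By the Markov property, for each $k\in\{0,1,2\}$ such that the function $H$ below has $k$ derivatives with polynomial growth,
\begin{equation}\label{ELEM_N}
\Lambda(Q^nf)=\int rH\,dx=(-h)^k\sum_{|\mathbf a|=k}\int r_{\mathbf a}\partial^{\mathbf a}H\,dx,\qquad H(x)=e^{-t_n}\E\big[p\,f(x+\hat Y_n,\xi_{t_{n+1}})\big].
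\end{equation}
The choice $k=1$ gives \eqref{L3}. If $f\prec1$, the choice $k=0$ gives the bound $C\eps$. For $n\ge n_0$, we also have $H(x)=\E[p\,Q^nf(x+\theta Y_1,\xi_h)]$, so that $\nabla^2H\prec\tau_n^{-3}e^{-t_n/2}\lesssim t_n^{-3}$ by \eqref{F1}. The choice $k=2$ then gives the bound $C\eps h^{-1}n^{-3}$, and \eqref{L1} follows.

For \eqref{L2}, we shift the whole velocity path by a constant $y\in\R^d$. This amounts to adding $y$ to $\xi_0$ and $\sqrt{\gamma/2}\,yt$ to $W_t$. For a functional $G$ of $(\xi_t)_{t\le t_{n+1}}$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\E[G(\xi+y)]=\E[G(\xi)\mathcal E(y)],\qquad\mathcal E(y)=\exp\Big(y\cdot\big(\xi_0+\sqrt{\gamma/2}\,W_{t_{n+1}}\big)-\Big(1+\frac{\gamma t_{n+1}}2\Big)\frac{|y|^2}2\Big).
\end{equation}
The shift adds $(n+\theta)hy$ to $\hat Y_n$. Therefore
\[
H(x+(n+\theta)hy)=e^{-t_n}\E\big[p(\xi_0-y,\xi_h-y,\bar\xi-y)\,f(x+\hat Y_n,\xi_{t_{n+1}}-y)\,\mathcal E(y)\big].
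\]
We differentiate twice at $y=0$. Only velocity derivatives of $f$ appear, and $e^{-t_n}$ absorbs the powers of $t_n$. Thus $\nabla^2H\prec(nh)^{-2}$ for $n\ge1$, and \eqref{ELEM_N} with $k=2$ gives \eqref{L2}. The case $n=0$ is contained in \eqref{L1}.

\subsubsection{Proof of \eqref{L4} (almost orthogonality)}

Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the scalar product of $L^2(dx\otimes\mathcal N(0,I_d))$. By \eqref{ELEM_N},
\[
\sum_{n<N}\Lambda(Q^nf)=(\lambda,f),\qquad\lambda=\sum_{n<N}e^{-t_n}\lambda_n,\qquad\lambda_n(x,v)=\E\big[p\,r(x-\hat Y_n)\,\big|\,\xi_{t_{n+1}}=v\big].
\]
Since $t_N\le1$, Jensen's inequality gives $\|\la x^M\lambda_n\|^2\lesssim h\eps$ for every $M$. Hence $\|\la x^M\lambda\|\lesssim N(h\eps)^{1/2}$.

Without the weight we can do better. By the symmetry of $\vartheta$, the covariance of $\hat Y_n$ and $\xi_{t_{n+1}}$ is $a_nI_d$, where $a_n=(1-\theta)\alpha_n+\theta\alpha_{n+1}$. By \eqref{ALPHA}, $|a_n-a_{n'}|\gtrsim h|n-n'|$ for $n,n'<N$. We decompose each of the Gaussian vectors $\hat Y_n,\xi_0,\xi_h,\bar\xi$ into a multiple of $\xi_{t_{n+1}}$ and a part independent of $\xi_{t_{n+1}}$. The Fourier transform of $\lambda_n$ in $x$ then reads
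\[
\hat\lambda_n(\eta,v)=\hat r(\eta)\,e^{-ia_n\eta\cdot v}\,p_{n,\eta}(v),
\]
where $p_{n,\eta}$ is a polynomial whose degree and coefficients are bounded uniformly in $(h,n,\eta)$. The Fourier transform of a polynomial times the Gaussian density decays rapidly, so that
\[
\Big|\E\Big[\hat\lambda_n(\eta,\xi_0)\overline{\hat\lambda_{n'}(\eta,\xi_0)}\Big]\Big|\lesssim\frac{|\hat r(\eta)|^2}{(1+h|\eta||n-n'|)^2}.
\]
We sum over $n,n'$ and use Plancherel's identity together with $|\hat r(\eta)|\le h|\eta|\sum_{|\mathbf a|=1}|\hat r_{\mathbf a}(\eta)|$:
\[
\|\lambda\|^2\lesssim N\int|\hat r(\eta)|^2\Big(1+\frac1{h|\eta|}\Big)d\eta\lesssim N\Big(\|r\|_{L^2}^2+\sum_{|\mathbf a|=1}\|r_{\mathbf a}\|^2_{L^2}\Big)\lesssim Nh\eps .
\]
By the Cauchy--Schwarz inequality, for every $M'$,
\[
\|\la x^{M'}\lambda\|\le\|\lambda\|^{1/2}\|\la x^{2M'}\lambda\|^{1/2}\lesssim N^{3/4}(h\eps)^{1/2}.
\]
On the other hand, for $M'=M+\kappa/2$, the assumption on $f$ and \eqref{MOLL} give
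\[
\|\la x^{-M'}f\|^2\lesssim\omega(\ell)\lesssim K^2\omega(h)=K^2\eps/h .
\]
Therefore $|(\lambda,f)|\lesssim\eps KN^{3/4}$, which completes the proof of Lemma \ref{LEM_DEFECT}. \hfill$\Box$

\begin{thebibliography}{DMPS18}
\small
\bibitem[BCD11]{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem[BJ22]{BJ22} O. Bencheikh and B. Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. \emph{SIAM J. Numer. Anal.}, 60, 2022.
\bibitem[BO10]{BO10} N. Bou-Rabee and H. Owhadi. Long-run accuracy of variational integrators in the stochastic context. \emph{SIAM J. Numer. Anal.}, 48, 2010.
\bibitem[BP07]{BP07} G. Bussi and M. Parrinello. Accurate sampling using Langevin dynamics. \emph{Phys. Rev. E}, 75, 2007.
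\bibitem[DEMS21]{DEMS21} A. Durmus, A. Enfroy, \'E. Moulines and G. Stoltz. Uniform minorization condition and convergence bounds for discretizations of kinetic Langevin dynamics. arXiv:2107.14542.
\bibitem[DHN24]{DHN24} V. C. Dinh, L. S. T. Ho and C. V. Nguyen. Hamiltonian Monte Carlo on ReLU neural networks is inefficient. arXiv:2410.22065.
\bibitem[DMM19]{DMM19} A. Durmus, S. Majewski and B. Miasojedow. Analysis of Langevin Monte Carlo via convex optimization. \emph{J. Mach. Learn. Res.}, 20, 2019.
\bibitem[DMPS18]{DMPS18} R. Douc, \'E. Moulines, P. Priouret and P. Soulier. \emph{Markov Chains}. Springer, 2018.
\bibitem[FNZ26]{FNZ26} Q. Feng, H. M. Nguyen and L. Zhu. Underdamped anchored Langevin dynamics. arXiv:2610.36470.
\bibitem[GLPS88]{GLPS88} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76, 1988.
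\bibitem[HLL26]{HLL26} Z. Hao, K. L\^e and C. Ling. Weak approximation of kinetic SDEs: closing the criticality gap. arXiv:2602.18411.
\bibitem[HM11]{HM11} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.
\bibitem[JLMS25]{JLMS25} T. Johnston, I. Lytras, N. Makras and S. Sabanis. The performance of the unadjusted Langevin algorithm without smoothness assumptions. \emph{Trans. Mach. Learn. Res.}, 2025.
\bibitem[JM26]{JM26} B. Jourdain and S. Menozzi. Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift! arXiv preprint, 2026.
\bibitem[Leh23]{Leh23} J. Lehec. The Langevin Monte Carlo algorithm in the non-smooth log-concave case. \emph{Ann. Appl. Probab.}, 33, 2023.
\bibitem[LM13]{LM13} B. Leimkuhler and C. Matthews. Rational construction of stochastic numerical methods for molecular sampling. \emph{Appl. Math. Res. Express}, 2013.
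\bibitem[LMS16]{LMS16} B. Leimkuhler, C. Matthews and G. Stoltz. The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics. \emph{IMA J. Numer. Anal.}, 36, 2016.
\bibitem[Mon21]{Mon21} P. Monmarch\'e. High-dimensional MCMC with a standard splitting scheme for the underdamped Langevin diffusion. \emph{Electron. J. Stat.}, 15, 2021.
\bibitem[MST10]{MST10} J. C. Mattingly, A. M. Stuart and M. V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM J. Numer. Anal.}, 48, 2010.
\bibitem[MT09]{MT09} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.
\bibitem[SW24]{SW24} K. Schuh and P. A. Whalley. Convergence of kinetic Langevin samplers for non-convex potentials. arXiv:2405.09992.
\bibitem[SZ21]{SZ21} J. M. Sanz-Serna and K. C. Zygalakis. Wasserstein distance estimates for the distributions of numerical approximations to ergodic stochastic differential equations. \emph{J. Mach. Learn. Res.}, 22, 2021.
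\bibitem[XZ26]{XZ26} Y. Xin and Z. Zhang. Near-linear accuracy bounds for Moreau--Yosida unadjusted Langevin sampling. arXiv:2609.40193.
\end{thebibliography}

\end{document}
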